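# STATISTICAL ROMBERG EXTRAPOLATION: A SECOND MOMENT PROOF OF THE CENTRAL LIMIT THEOREM

Claude

*Autonomous unpublished manuscript*

We give a short proof of Kebaier's central limit theorem for the statistical Romberg approximation of $\mathbb Ef(X_T)$, where $X$ is a multidimensional, possibly degenerate, diffusion. The usual proof obtains the limiting variance from the stable convergence theorem of Jacod and Protter. We observe instead that the tensor square of the normalized Euler error solves a linear equation whose source term converges weakly in $L^2$. The variance then follows from the weak continuity of bounded linear maps, and no limit theorem for the laws of processes is needed. The same argument gives the central limit theorem for Asian options.

**1. Introduction.** A Monte Carlo computation of $\mathbb Ef(X_T)$, for a diffusion $X$, usually starts from the Euler scheme $X^n$ with step $T/n$. The statistical Romberg method of Kebaier [10] lowers its cost by means of a coarser scheme $X^m$. A large sample is spent on $\mathbb Ef(X^m_T)$, and a small one on the correction $\mathbb E(f(X^n_T)-f(X^m_T))$. This is the two-level forerunner of the multilevel method of Giles [6]. The main result of [10], Theorem 3.2 there, is a central limit theorem for this estimator.

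Since the samples are independent, asymptotic normality is the easy part. The difficulty lies in the variance, that is, in the limit of
$$\operatorname{Var}(\nabla f(X_T)\cdot U^n_T),\qquad U^n:=\sqrt n\,(X^n-X).$$
The Itô isometry does not apply directly, because the weight $\nabla f(X_T)$ anticipates the Brownian motion.

In [10] the limit is deduced from the stable convergence of the process $U^n$, proved by Jacod and Protter [9] after Kurtz and Protter [12]. That theorem rests on a stable martingale limit theorem [8] and on the theory of convergence in law of stochastic integrals and equations. Variation of constants and martingale representation are then used in [10] to show that the limit is centered. Ben Alaya and Kebaier [1], in the multilevel setting, shorten the final step by appealing to Lindeberg's theorem, as we shall do, but they again obtain the variance from stable convergence. The abstract theorem of Giorgi, Lemaire and Pagès [7] that covers the Euler scheme takes the convergence of the normalized second moment as a hypothesis. Exact mean square asymptotics for the Euler scheme were studied by Cambanis and Hu [4], and Fukasawa and Obłój [5] derive such asymptotics from convergence in law.

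Our first result (Theorem 2.1) gives the weighted moments without studying the law of $U^n$. The idea is that weak convergence of the matrix $U^n_T(U^n_T)^\top$ in the Hilbert space $L^2$ allows every square integrable weight, anticipating or not. By Itô's formula, this matrix solves a linear equation in which only the source term depends on $n$. It therefore suffices to find the weak limit of the source, and this takes only the mean and covariance of one Brownian increment. Kebaier's theorem follows under its original hypotheses (Theorem 3.1). Besides basic Itô calculus, we use only the classical $L^p$ bound for the Euler error and Lindeberg's theorem.

Two of our devices come from other subjects. Peng [13] used the linear equation for a tensor square, and its bounded dependence on the source, to construct the second order adjoint process of stochastic control. Passing to weak $L^2$ limits in stochastic integrals is standard for stochastic evolution equations [11].

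Section 2 treats the Euler error and Section 3 the central limit theorem. These two sections contain the whole proof. Section 4 carries the argument over to Asian options, and Section 5 contains closing remarks.

**2. On the moments of the Euler scheme error.** Let $W$ be a $q$-dimensional Brownian motion on $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$, with its usual filtration. Let $b:\mathbb R^d\to\mathbb R^d$ and $\sigma:\mathbb R^d\to\mathbb R^{d\times q}$ be Lipschitz and continuously differentiable. Put $\varphi_0=b$ and $Y^0_t=t$. For $1\le j\le q$, let $\varphi_j$ be the $j$th column of $\sigma$ and put $Y^j=W^j$. With $\delta=T/n$, $t_k=k\delta$ and $\eta=\eta_n(t)=[t/\delta]\delta$, the diffusion and its Euler scheme are
$$dX_t=\sum_{j=0}^q\varphi_j(X_t)\,dY^j_t,\qquad dX^n_t=\sum_{j=0}^q\varphi_j(X^n_{\eta})\,dY^j_t,\qquad X_0=X^n_0=x.\tag{1}$$
The classical estimates for Lipschitz coefficients (see, e.g., [3]) state that, for every $p\ge2$,
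$$\sup_n\sup_{t\le T}\mathbb E\big(|X_t|^p+|X^n_t|^p+|U^n_t|^p\big)<\infty.\tag{2}$$

Set $a=\sigma\sigma^\top$ and let $A^j_t=\varphi_j'(X_t)$ be the Jacobian matrices, which are bounded. Let $(B^{lj})_{1\le l,j\le q}$ be a standard Brownian motion on a second space $\Omega'$. On $\Omega\times\Omega'$, define $U$ by the linear equation
$$dU_t=\sum_{j=0}^qA^j_tU_t\,dY^j_t-\sqrt{\frac T2}\sum_{j,l=1}^qA^j_t\varphi_l(X_t)\,dB^{lj}_t,\qquad U_0=0.\tag{3}$$
All moments of $U_t$ are bounded on $[0,T]$. We write $\tilde{\mathbb E}$ and $\widetilde{\operatorname{Var}}$ for expectation and variance on the product space, and $\mathbb E'$ for integration over $\Omega'$ alone.

REMARK 2.1. This is the process $U$ of [10], Theorem 2.1. The constant is printed there as $1/\sqrt2$, which corresponds to $T=1$. For the step $T/n$ the factor $\sqrt T$ is needed, as in [1]. For example, if $dX=X\,dW$ and $x=1$, then $\mathbb E(U^n_T)^2=n(e^T-(1+\delta)^n)\to T^2e^T/2$, in agreement with (3).

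2.1. *Weak convergence in $L^2$ and the Euler scheme error.* Let $\mathbb H$ be the Hilbert space of progressively measurable processes, scalar, vector or matrix valued, with $\|Z\|^2=\mathbb E\int_0^T|Z_t|^2dt<\infty$. The arrow $\rightharpoonup$ denotes weak convergence in $\mathbb H$ or in $L^2(\Omega)$. Convergence in law is denoted by $\Longrightarrow$.

THEOREM 2.1. *In $L^2(\Omega)$,*
$$U^n_T\rightharpoonup\mathbb E'U_T=0\qquad\text{and}\qquad U^n_T(U^n_T)^\top\rightharpoonup\mathbb E'(U_TU_T^\top).$$

We write $Z^n=O(1)$ if $\sup_{n,t}\mathbb E|Z^n_t|^p<\infty$ for every $p\ge2$. We write $Z^n=o(1)$ if, in addition, $Z^n_t\to0$ in probability for almost every $t$. The same notation, without $t$, applies to random variables. By Hölder's inequality, $O(1)O(1)=O(1)$ and $O(1)o(1)=o(1)$. By uniform integrability, an $o(1)$ sequence tends to zero in the norm of $\mathbb H$, or of $L^2(\Omega)$.

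We need three elementary lemmas. The first will be applied both to the coefficients and to $f$.

LEMMA 2.1. *Let $g$ be a function on $\mathbb R^d$ such that, for some $C,\kappa>0$,*
$$|g(y)-g(z)|\le C(1+|y|^\kappa+|z|^\kappa)|y-z|.\tag{4}$$
*Let $D^n=O(1)$, and let $Z=O(1)$ not depend on $n$. If $g$ is almost surely differentiable at $Z$ (for almost every $t$, in the case of processes), then*
$$\sqrt n\,\big(g(Z+D^n/\sqrt n)-g(Z)\big)=g'(Z)D^n+o(1).$$

PROOF. By (4), the left-hand side and $g'(Z)D^n$ are both $O(1)$. On the event $\{|D^n|\le K\}$, their difference is bounded by
$$\sup_{|u|\le K}\big|\sqrt n\,(g(Z+u/\sqrt n)-g(Z))-g'(Z)u\big|,$$
which tends to zero almost surely. The complementary event has probability at most a constant times $K^{-2}$, uniformly in $n$. $\square$

LEMMA 2.2. *If $(Z^n)$ is bounded in $\mathbb H$ and $\mathbb E\big(\int_{t_k}^{t_{k+1}}Z^n_t\,dt\mid\mathcal F_{t_k}\big)=0$ for all $0\le k<n$, then $Z^n\rightharpoonup0$.*

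PROOF. We may take $Z^n$ scalar. The processes $h\mathbf 1_{(s,T]}$, with $h$ bounded and $\mathcal F_s$-measurable, span a dense subspace of $\mathbb H$, so it suffices to test against them. In $\mathbb E(h\int_s^TZ^n_t\,dt)$, every interval $[t_k,t_{k+1}]$ with $t_k\ge s$ contributes zero. The remaining interval has length at most $\delta$, and contributes at most $\|h\|_\infty\sqrt\delta\,\|Z^n\|$ in absolute value. $\square$

LEMMA 2.3. *Let $L^0,\dots,L^q$ be bounded progressively measurable processes of linear maps on a Euclidean space. For $F^0,\dots,F^q\in\mathbb H$, let $Z^F$ be the unique solution in $\mathbb H$ of*
$$dZ_t=\sum_{j=0}^q(L^j_tZ_t+F^j_t)\,dY^j_t,\qquad Z_0=0.\tag{5}$$
*If $F^{n,j}\rightharpoonup F^j$ for each $j$, then $Z^{F^n}_T\rightharpoonup Z^F_T$.*

PROOF. The Itô isometry and the Cauchy–Schwarz inequality give
$$\mathbb E|Z_t|^2\le C\int_0^t\mathbb E|Z_s|^2ds+C\sum_j\|F^j\|^2.$$
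By Gronwall's lemma, the linear map $F\mapsto Z^F_T$ is bounded. It is therefore weakly continuous. $\square$

PROOF OF THEOREM 2.1. *Step 1: linearization.* Put
$$\xi^n_t=\sqrt n\,\sigma(X^n_\eta)(W_t-W_\eta).$$
By (2), $U^n$ and $\xi^n$ are $O(1)$. By (1),
$$\sqrt n\,(X^n_\eta-X_t)=U^n_t-\xi^n_t-\sqrt n\,(t-\eta)\,b(X^n_\eta)=U^n_t-\xi^n_t+o(1).$$
Subtract the two equations in (1) and apply Lemma 2.1 to each $\varphi_j$. This gives
$$dU^n=\sum_{j=0}^q\big[A^j(U^n-\xi^n)+o(1)\big]\,dY^j.\tag{6}$$

*Step 2: averaging.* We claim that
$$\xi^n\rightharpoonup0,\qquad \Gamma^n:=U^n(\xi^n)^\top\rightharpoonup0,\qquad\xi^n(\xi^n)^\top\rightharpoonup\frac T2\,a(X).\tag{7}$$
For $t_k\le t<t_{k+1}$, given $\mathcal F_{t_k}$, the vector $\xi^n_t$ is centered with covariance $n(t-t_k)\,a(X^n_{t_k})$. The average of $n(t-t_k)$ over this interval is $T/2$. Hence Lemma 2.2 applies to the three processes
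$$\xi^n,\qquad U^n_\eta(\xi^n)^\top,\qquad\xi^n(\xi^n)^\top-\frac T2\,a(X^n_\eta).$$
The integrands in (6) are $O(1)$, so the Burkholder–Davis–Gundy inequality gives $U^n_\eta=U^n+o(1)$. Also $a(X^n_\eta)=a(X)+o(1)$, because $X^n_\eta=X+o(1)$ and $a$ is continuous with quadratic growth. This proves (7).

Multiplication by the bounded process $A^j$ preserves weak convergence. Thus (6), (7) and Lemma 2.3 already give $U^n_T\rightharpoonup0$.

*Step 3: the square.* Define linear maps on $d\times d$ matrices by
$$L^jM=A^jM+M(A^j)^\top+\mathbf 1_{\{j=0\}}\sum_{l=1}^qA^lM(A^l)^\top.$$
By (6) and Itô's product rule, $U^n(U^n)^\top$ solves (5) with these maps and with the source
$$F^{n,j}=-A^j(\Gamma^n)^\top-\Gamma^n(A^j)^\top+\mathbf 1_{\{j=0\}}\sum_{l=1}^qA^l\big[\xi^n(\xi^n)^\top-\Gamma^n-(\Gamma^n)^\top\big](A^l)^\top+o(1).$$
By (7),
$$F^{n,j}\rightharpoonup F^j:=\mathbf 1_{\{j=0\}}\,\frac T2\sum_{l=1}^qA^la(X)(A^l)^\top.$$
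Lemma 2.3 now gives $U^n_T(U^n_T)^\top\rightharpoonup Z^F_T$.

*Step 4: identification.* Apply the product rule to (3). Since $\sum_{l=1}^q\varphi_l\varphi_l^\top=a$, we find, with the same $L^j$ and $F^j$,
$$d(UU^\top)=\sum_{j=0}^q\big[L^j(UU^\top)+F^j\big]\,dY^j+dN,$$
where $N$ is a sum of square integrable stochastic integrals with respect to the $B^{lj}$. For any square integrable progressively measurable $H$ on the product space,
$$\mathbb E'\int_0^tH\,dY^j=\int_0^t\mathbb E'H\,dY^j,\qquad\mathbb E'\int_0^tH\,dB^{lj}=0.$$
These identities are immediate for step processes and extend by the Itô isometry. Since $L^j$ and $F^j$ do not depend on $\omega'\in\Omega'$, the process $\mathbb E'(UU^\top)$ solves (5) with source $F$, and so equals $Z^F$. In the same way, (3) shows that $\mathbb E'U$ solves (5) with coefficients $A^j$ and zero source, so $\mathbb E'U=0$. $\square$

2.2. *The error on $f(X_T)$.* Let $f:\mathbb R^d\to\mathbb R$, and set
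$$R_n=\sqrt n\,\big(f(X^n_T)-f(X_T)\big).$$

PROPOSITION 2.1. *If $f$ satisfies (4) and is almost surely differentiable at $X_T$, then*
$$R_n=O(1),\qquad\mathbb ER_n\to0,\qquad\operatorname{Var}(R_n)\to\widetilde{\operatorname{Var}}(\nabla f(X_T)\cdot U_T).$$

PROOF. By (2) and (4), the vector $h=\nabla f(X_T)$ has moments of all orders. Lemma 2.1 gives $R_n=h\cdot U^n_T+o(1)$, so $R_n=O(1)$. Test the two limits of Theorem 2.1 against $h$ and $hh^\top$, respectively. We obtain $\mathbb ER_n\to\tilde{\mathbb E}(h\cdot U_T)=0$ and $\mathbb ER_n^2\to\tilde{\mathbb E}(h\cdot U_T)^2$. $\square$

**3. The statistical Romberg estimator.** Given positive integers $m$, $N_1$ and $N_2$ depending on $n$, the estimator is
$$V_n=\frac1{N_1}\sum_{i=1}^{N_1}f(\hat X^m_{T,i})+\frac1{N_2}\sum_{i=1}^{N_2}\big(f(X^n_{T,i})-f(X^m_{T,i})\big).\tag{8}$$
The $\hat X^m_{T,i}$ are copies of $X^m_T$. The pairs $(X^n_{T,i},X^m_{T,i})$ are copies of $(X^n_T,X^m_T)$, so the two schemes in a pair share one Brownian path. All $N_1+N_2$ paths are independent. The bias of $V_n$ is
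$$\varepsilon_n=\mathbb Ef(X^n_T)-\mathbb Ef(X_T).$$

3.1. *Central limit theorem.* The next statement is Theorem 3.2 of [10]. The powers of $n$ may be rounded to integers in any way, and the two grids need not be nested.

THEOREM 3.1. *Let $f$ satisfy (4) and be almost surely differentiable at $X_T$. Suppose that $n^\alpha\varepsilon_n\to C_f(T,\alpha)$ for some $\alpha\in[1/2,1]$. Let $\beta\in(0,1)$ and*
$$m\sim n^\beta,\qquad N_1\sim n^{2\alpha},\qquad N_2\sim n^{2\alpha-\beta}.$$
*Then*
$$n^\alpha\big(V_n-\mathbb Ef(X_T)\big)\Longrightarrow\mathcal N\Big(C_f(T,\alpha),\ \operatorname{Var}(f(X_T))+\widetilde{\operatorname{Var}}(\nabla f(X_T)\cdot U_T)\Big).$$

We use Lindeberg's theorem ([2], Theorem 27.2) in the following form.

LEMMA 3.1. *Suppose that $(\zeta_n^2)$ is uniformly integrable, $\operatorname{Var}(\zeta_n)\to v$ and $N=N(n)\to\infty$. If the $\zeta_{n,i}$ are independent copies of $\zeta_n$, then $N^{-1/2}\sum_{i=1}^N(\zeta_{n,i}-\mathbb E\zeta_n)\Longrightarrow\mathcal N(0,v)$.*

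PROOF. If $v=0$, use Chebyshev's inequality. Otherwise, put $\bar\zeta_n=\zeta_n-\mathbb E\zeta_n$. Lindeberg's condition asks that $\mathbb E(\bar\zeta_n^2\,\mathbf 1_{\{|\bar\zeta_n|>c\sqrt N\}})\to0$ for every $c>0$, and this holds by uniform integrability. $\square$

PROOF OF THEOREM 3.1. Set
$$\zeta_n=f(X^m_T)=f(X_T)+\frac{R_m}{\sqrt m},\qquad\zeta'_n=\sqrt m\,\big(f(X^n_T)-f(X^m_T)\big)=\sqrt{\frac mn}\,R_n-R_m.$$
We have $m\to\infty$ and $m/n\to0$. By Proposition 2.1, both sequences are $O(1)$, and their variances tend to $\operatorname{Var}(f(X_T))$ and $\widetilde{\operatorname{Var}}(\nabla f(X_T)\cdot U_T)$, respectively. By (8),
$$n^\alpha\big(V_n-\mathbb Ef(X_T)\big)=\frac{n^\alpha}{N_1}\sum_{i=1}^{N_1}(\zeta_{n,i}-\mathbb E\zeta_n)+\frac{n^\alpha}{\sqrt m\,N_2}\sum_{i=1}^{N_2}(\zeta'_{n,i}-\mathbb E\zeta'_n)+n^\alpha\varepsilon_n.\tag{9}$$
The two prefactors are equivalent to $N_1^{-1/2}$ and $N_2^{-1/2}$. Both sample sizes tend to infinity, since $2\alpha\ge1>\beta$. Lemma 3.1 applies to each sum, the two sums are independent, and the last term tends to $C_f(T,\alpha)$. $\square$

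For vector valued $f$, the theorem holds with covariance matrices in place of variances, by the Cramér–Wold device.

3.2. *Complexity analysis.* Computing $V_n$ takes $mN_1+(n+m)N_2$ Euler steps, a number of order $n^{2\alpha+\beta}+n^{2\alpha+1-\beta}$. The limit law does not depend on $\beta$, so we recover the optimal choice $\beta=1/2$ of [10]. Its cost is of order $n^{2\alpha+1/2}$, against $n^{2\alpha+1}$ for a single Euler scheme with $n^{2\alpha}$ samples.

**4. Application to Asian options.** The second central limit theorem of [10], Theorem 4.2 there, follows from the same lemmas. In this section $q=1$, $r$ and $\sigma$ are constants, and $dS_t=S_t(r\,dt+\sigma\,dW_t)$ with $S_0$ deterministic. The average of $S$ and its trapezoidal approximation are
$$I_T=\frac1T\int_0^TS_t\,dt,\qquad I^n_T=\frac1n\sum_{k=0}^{n-1}S_{t_k}\Big(1+\frac{r\delta+\sigma(W_{t_{k+1}}-W_{t_k})}2\Big).$$
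Put $\chi_T=\frac{\sigma}{2\sqrt3}\int_0^TS_t\,dB_t$. Let $E_n$ be the estimator (8) built from $f(S_T,I^n_T)$ and $f(S_T,I^m_T)$. We omit the constant discount factor.

THEOREM 4.1. *Suppose that $f(S_T,I_T)\in L^2$, that $h=\partial_2f(S_T,I_T)$ exists almost surely, and that*
$$|f(x,y)-f(x,z)|\le C(1+|x|^\kappa+|y|^\kappa+|z|^\kappa)|y-z|.$$
*If $\beta\in(0,1)$, $m\sim n^\beta$, $N_1\sim n^2$ and $N_2\sim n^{2-2\beta}$, then*
$$n\big(E_n-\mathbb Ef(S_T,I_T)\big)\Longrightarrow\mathcal N\big(0,\ \operatorname{Var}(f(S_T,I_T))+\widetilde{\operatorname{Var}}(h\chi_T)\big).$$

The mean of the limit is written in [10] as $\tilde{\mathbb E}(h\chi_T)$, which vanishes because $\mathbb E'\chi_T=0$.

PROOF. Let $\theta_t=(t-\eta)/\delta$. Integration by parts gives
$$\frac1\delta\int_{t_k}^{t_{k+1}}(S_t-S_{t_k})\,dt=\int_{t_k}^{t_{k+1}}(1-\theta_t)\,dS_t.$$
Hence $n(I_T-I^n_T)=\chi^n_T$, where
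$$\chi^n_t=\int_0^tK^n_u\,(r\,du+\sigma\,dW_u),\qquad K^n=(1-\theta)S-\tfrac12S_\eta=(\tfrac12-\theta)S_\eta+o(1).$$
As before, $\chi^n=O(1)$ and $\chi^n=\chi^n_\eta+o(1)$. On each grid interval, $\frac12-\theta$ has mean $0$ and mean square $\frac1{12}$. Lemma 2.2 therefore gives
$$K^n\rightharpoonup0,\qquad\chi^nK^n\rightharpoonup0,\qquad(K^n)^2\rightharpoonup S^2/12.$$
Now $d(\chi^n)^2=2\chi^nK^n(r\,dt+\sigma\,dW)+\sigma^2(K^n)^2dt$. By Lemma 2.3 with $L^j=0$,
$$\chi^n_T\rightharpoonup0,\qquad(\chi^n_T)^2\rightharpoonup\frac{\sigma^2}{12}\int_0^TS_t^2\,dt=\mathbb E'\chi_T^2.$$
The proof of Lemma 2.1, with $g=f(S_T,\cdot)$ and $n$ in place of $\sqrt n$, gives
$$\hat R_n:=n\big(f(S_T,I^n_T)-f(S_T,I_T)\big)=-h\chi^n_T+o(1).$$
Thus $\hat R_n=O(1)$, $\mathbb E\hat R_n\to0$ and $\operatorname{Var}(\hat R_n)\to\widetilde{\operatorname{Var}}(h\chi_T)$.

Decompose the error as in (9), with $\zeta_n=f(S_T,I_T)+\hat R_m/m$ and $\zeta'_n=(m/n)\hat R_n-\hat R_m$. The prefactors are now $n/N_1\sim N_1^{-1/2}$ and $n/(mN_2)\sim N_2^{-1/2}$, and the bias term is $\mathbb E\hat R_n$. Lemma 3.1, applied to the two independent sums, gives the result. $\square$

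**5. Conclusion.** The limit law of the statistical Romberg estimator depends on the coarse discretization error only through two weighted moments. Both are governed by linear equations, so weak convergence in $L^2$ is enough to compute them. The argument neither uses nor proves the convergence in law of $U^n$.

The continuity of $b'$ and $\sigma'$ was never used. Theorems 2.1 and 3.1 therefore hold, with the same proofs, for Lipschitz coefficients that are almost surely differentiable at $X_t$ for almost every $t$. For the law of the Euler error of nondegenerate scalar equations with nonsmooth coefficients, see [14].
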